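\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Int}{int}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\title[Expanding maps and normal numbers]{The expanding maps with the same normal numbers as the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which ergodic expanding interval maps with $C^3$ branches, bounded distortion and finitely many images have the same normal numbers as the Gauss map. This happens exactly when all branches of all iterates are given by integer matrices of bounded determinant, and the poles of the branches of the map have continued fraction expansions of bounded length. If the first condition fails, the two sets of normal numbers differ by a set of Hausdorff dimension $1$. We also show that the only non-constant $C^3$ functions preserving continued fraction normality are the rational M\"obius maps. Both characterizations fail in class $C^2$. This extends the result on $\alpha$-continued fractions by K.~Dajani, C.~Kraaikamp, H.~Nakada and R.~Natsui (2024).
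\end{abstract}
\maketitle

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{{\it MSC2020:} Primary 11K50, 11K16; Secondary 37E05, 37A44, 37A17.}
\footnote[0]{{\it Keywords:} normal numbers, Gauss map, expanding maps, Farey graph, stationary measures}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section{Introduction}
The aim of this paper is to decide when an expanding map of an interval has the same normal numbers as the regular continued fraction. We first recall the notions involved.

The \emph{Gauss map} is $G(x)=\frac1x-\lfloor\frac1x\rfloor$ on $(0,1)$. For an irrational $x$ we write $\{x\}$ for its fractional part and $p_m/q_m$ for its convergents, with $p_{-1}/q_{-1}=1/0$. We call $x$ \emph{normal} if $(G^m\{x\})$ is equidistributed for the Gauss measure $\frac{dx}{(1+x)\log2}$, and we denote the set of normal numbers by $\cN$. By Serret's theorem on tails of continued fractions, $\cN$ is invariant under $\mathrm{GL}_2(\Z)$.

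For expansions in integer bases the comparison of normal numbers was settled in 1960 by W.~M.~Schmidt \cite{Sch}: two bases have the same normal numbers if and only if they have a common power. A.~D.~Pollington \cite{P} showed that otherwise the difference has Hausdorff dimension $1$. F.~Schweiger \cite{Schw} conjectured that a common power is also necessary for general number-theoretic transformations, and this was disproved by C.~Kraaikamp and H.~Nakada \cite{KN2} with continued fraction maps. In \cite{KN1} they proved that Nakada's maps \cite{N}
\[
G_\alpha(x)=\frac1{|x|}-\Big\lfloor\frac1{|x|}+1-\alpha\Big\rfloor,\qquad x\in[\alpha-1,\alpha),
\]
have the same normal numbers as $G$ for $\frac12\le\alpha\le1$. J.~Vandehey obtained the same conclusion for the odd continued fraction \cite{V1}, and proved that M\"obius maps with rational coefficients preserve $\cN$ \cite{V2}. In 2024, K.~Dajani, Kraaikamp, Nakada and R.~Natsui \cite[Theorem~4]{DKNN} reached all $0<\alpha\le1$ by means of the natural extensions of the $\alpha$-Farey maps. These results concern particular families of algorithms. We give a necessary and sufficient condition within the following class.

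Let $I$ be a bounded interval, and let $(I_a)$ be a finite or countable family of disjoint non-degenerate subintervals whose union has full Lebesgue measure. A map $T:\bigcup I_a\to I$ is \emph{admissible} if it is $C^3$ on each $I_a$ and
\begin{itemize}
\item[(A)] $|T''|/|T'|^2$ is bounded;
\item[(F)] there are only finitely many different intervals $T(I_a)$;
\item[(U)] $|(T^n)'|\ge c\tau^n$ for all $n\ge1$, with constants $c>0$, $\tau>1$;
\item[(E)] $T$ has an ergodic invariant probability measure $\mu$ equivalent to Lebesgue measure.
\end{itemize}
Apart from asking for $C^3$ instead of $C^2$, this is essentially the class of ergodic AFU maps of R.~Zweim\"uller \cite{Z}. No Markov property is assumed. Let $I_\infty$ be the set of points at which all iterates of $T$ are defined, and let $\cN(T)$ be the set of $x\in I_\infty$ whose orbit is equidistributed for $\mu$.

A M\"obius map $g$ is \emph{rational} if it is given by a non-singular integer matrix. Its \emph{height} $H(g)$ is the absolute value of the determinant of such a matrix with coprime entries. Thus $H(gh)\le H(g)H(h)$ and $H(g^{-1})=H(g)$. For $r\in\Q$, let $\ell(r)$ be the number of partial quotients after the integer part in the shorter continued fraction of $r$, and put $\ell(\infty)=0$. Consider the conditions
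\begin{itemize}
\item[(H)] all branches of all iterates $T^n$ are rational M\"obius maps, and their heights are bounded;
\item[(P)] $\ell$ is bounded on the set of poles of the branches of $T$.
\end{itemize}
Our main result, Theorem~\ref{main}, says that \emph{$\cN(T)$ and $\cN\cap I$ agree up to a countable set if and only if {\rm(H)} and {\rm(P)} hold}. In that case they agree exactly on $I_\infty$. If (H) fails, they differ by a set of Hausdorff dimension $1$. For $G_\alpha$ all heights are $1$ and all poles are $0$. The first return map of $G$ to $(\frac12,1)$ satisfies (H) but not (P).

In \S2 we collect properties of admissible maps. In \S3 we prove that (H) and (P) are sufficient. The proof uses no natural extension. It combines a criterion of Pyatetskii-Shapiro type with a finite set of transition matrices, an idea which goes back to G.~N.~Raney \cite{R} and is central in \cite{V2}.

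In \S4 we prove the converse of the theorem of \cite{V2}: a non-constant $C^3$ function which preserves normality is a rational M\"obius map. The analogous problem for integer bases was solved by C.~Manai \cite{M}, after work of Y.~Dayan, A.~Ganguly and B.~Weiss \cite{DGW}. As in those papers, we transport a Bernoulli measure carried by non-normal numbers. Our tool is the theorem of Y.~Benoist and J.-F.~Quint \cite{BQ} on stationary measures. Its application to continued fractions is due to D.~Simmons and Weiss \cite{SW}, who treat fractals generated by similarities or by M\"obius maps. For a function which is not M\"obius the random walk has to be perturbed, and it must be kept away from finite orbits. Perturbed random walks are also used by L.~Shao \cite{Sh}, for Khintchine's theorem on images of self-similar measures.

In \S5 we prove the necessity of (H) and (P). In \S6 we treat $\alpha$-, $N$- and Rosen continued fractions, and we show that $C^3$ cannot be replaced by $C^2$.

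Throughout, $|B|$ is the Lebesgue measure of $B$ and $\Gamma=\SL_2(\Z)$. We use the same letter for a matrix and its M\"obius map. The symbols $\ll$ and $\asymp$ denote inequalities up to positive constant factors.

\section{Basic properties of admissible maps}
Let $T$ be admissible. For a word $w=a_1\cdots a_n$, of length $|w|=n$, the cylinder $I_w$ is the set of $x$ with $T^{j-1}x\in I_{a_j}$ for $1\le j\le n$. It is an interval, possibly degenerate or empty. For the empty word we put $I_w=I$. Let $T_w=T^n|_{I_w}$ and $h_w=T_w^{-1}$. The \emph{branches} of $T^n$ are the maps $T_w$ with $I_w$ non-degenerate. By (A), (U) and the chain rule,
\begin{equation}\label{dist}
|T_w''|\ll|T_w'|^2,\qquad |h_w'(x)|\asymp|h_w'(y)|,\qquad |I_w|\ll\tau^{-n},
\end{equation}
uniformly in $w$. A point $x\in I_\infty$ is determined by its itinerary. It belongs to $\cN(T)$ if and only if every word $w$ occurs there with frequency $\mu(I_w)$.

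Call a bounded sequence of real numbers \emph{diffuse} if for every $\epsilon>0$ there is $\delta>0$ such that the sequence visits each compact set $B$ with $|B|<\delta$ with upper frequency less than $\epsilon$.

\begin{lem}\label{crit}
A point $x\in I_\infty$ belongs to $\cN(T)$ if and only if $(T^nx)$ is diffuse.
\end{lem}
\begin{proof}
If $x\in\cN(T)$, the upper frequency of a compact set $B$ is at most $\mu(B)$, so the orbit is diffuse. Conversely, let the orbit be diffuse, and let $\eta$ be a weak limit of its empirical measures on $\overline I$. A compact null set has compact neighbourhoods of arbitrarily small Lebesgue measure, so it is $\eta$-null. Hence $\eta$ is absolutely continuous. In particular $T$ is continuous $\eta$-a.e., so $\eta$ is invariant. By (E), $\eta=\mu$.
\end{proof}

The next lemma is of a standard kind; we include the proof.

\begin{lem}\label{cover}
Let $K\subset I$ be a non-degenerate interval.
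\begin{itemize}
\item[(a)] For each $n$ there are only finitely many different intervals $T_w(K\cap I_w)$ with $|w|=n$.
\item[(b)] There is a finite family $\cK$ of non-degenerate intervals such that, for almost every $x$, infinitely many prefixes $w$ of the itinerary of $x$ satisfy $T_w(I_w)\in\cK$.
\item[(c)] Finitely many of the intervals $T_u(K\cap I_u)$ cover $I$ up to a finite set.
\end{itemize}
\end{lem}
\begin{proof}
(a) An interval meets at most two of the $I_a$ without containing them. Now use (F) and induction.

(b) Fix $r$ with $|(T^r)'|\ge3$. Let $\cK$ consist of the non-degenerate intervals $T_v(I_v)$ with $|v|=r$. Given $w$, all but at most two of the words $v$ of length $r$ with $I_{wv}\ne\emptyset$ satisfy $I_v\subset T_w(I_w)$, and then $T_{wv}(I_{wv})=T_v(I_v)$. The points of $I_w$ for which the exceptional case occurs $k$ times in succession lie in at most $2^k$ cylinders, each of length at most $3^{-k}|I|$. Let $k\to\infty$, and note that the degenerate cylinders cover a countable set.

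(c) Let $U$ be the union of the interiors of all intervals $T_u(K\cap I_u)$. Then $T_w(U\cap\Int I_w)\subset U$ for every $w$. A \emph{side} is the germ of a one-sided neighbourhood $(p,p+\delta)$ or $(p-\delta,p)$ contained in $I$. Each interval of $\cK$ has two end sides. Choose $\delta_0>0$ smaller than $|K|$ and than the length of every component of $U$ which contains one of these finitely many sides. Let $V$ be the union of the components of $U$ longer than $\delta_0$.

If $W$ is such a component and $|w|=r$, the interval $T_w(W\cap\Int I_w)$ is empty, or is longer than $W$, or contains an end side of $T_w(I_w)$. So it lies in $V$. Hence $V\cup TV\cup\dots\cup T^{r-1}V$ is forward invariant modulo null sets, and has full measure by (E). By (a) it is a finite union of intervals with interiors in $U$. Thus $I\setminus U$ is finite.

Call a side \emph{bad} if no $T_u(K\cap I_u)$ contains it. There are finitely many bad sides. By (F) and (E), every side is the image of a side contained in some $I_a$, and all preimages of a bad side are bad. So $T$ permutes the bad sides, and each has exactly one preimage. Suppose there is one, say to the right of $p$. It is its own only preimage under $T^n$ for some multiple $n$ of $r$. By (a), for small $\delta$ each $T_w(I_w)$ with $|w|=n$ contains $(p,p+\delta)$ or misses it. Then $T^{-n}(p,p+\delta)=(p,p+\delta')$ with $\delta'\le\delta/3$, which contradicts (E). So there are no bad sides, and (c) follows from the compactness of $\overline I$.
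\end{proof}

We write $K\xrightarrow{w}K'$ if $K'\subset T_w(K\cap I_w)$. A \emph{base interval} is an interval $J=[p/q,p'/q']\subset I$ with $p'q-pq'=1$, such that every non-degenerate interval $K\subset I$ satisfies $K\xrightarrow{w}J$ for some non-empty word $w$.

Every open subinterval of $I$ contains a base interval. Indeed, by (c), all but finitely many points have a neighbourhood which is reached from every member of $\cK$. By (b), every non-degenerate $K$ contains a cylinder with image in $\cK$.

Fix a base interval $J$. A \emph{loop} is a non-empty word $w$ with $\Int J\xrightarrow{w}J$, so that $h_w(J)\subset\Int J$. A finite concatenation of loops is a loop, and an infinite one is the itinerary of a point of $J$. A loop is \emph{good} if $0<h_w'<1$ on $J$. High even powers of any loop are good.

Given good loops $w_1,\dots,w_k$, put $h_i=h_{w_i}$. Their \emph{limit set} $\cC$ consists of the points $\bigcap_nh_{\omega_1}\cdots h_{\omega_n}(J)$. A \emph{Bernoulli measure} on $\cC$ is the law of this point when the $\omega_n$ are independent and equal to $i$ with probability $\beta_i>0$.

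\begin{lem}\label{cantor}
Let $w_0$ be a good loop and $0<s<1$. There are good loops $w_1,\dots,w_k$, with $k\ge2$ and $w_1$ a power of $w_0$, such that the intervals $h_i(J)$ are disjoint and some Bernoulli measure $\nu$ on $\cC$ satisfies
\begin{equation}\label{frost}
\nu(B)\ll|B|^s\quad\text{for all intervals }B.
\end{equation}
Moreover $\cC\cap\cN(T)=\emptyset$.
\end{lem}
\begin{proof}
Let $\delta$ be small, and choose the power $w_1$ with $|h_{w_1}(J)|<\delta$. Cylinders are nested or disjoint. So by Lemma~\ref{cover}(b) there are finitely many disjoint cylinders $I_w\subset J\setminus h_{w_1}(J)$, shorter than $\delta$ and with images in $\cK$, of total length at least $|J|/2$.

For each $K\in\cK$ fix a word leading from $\Int K$ to $J$, and fix an orientation reversing loop if there is one. By appending these words as needed, we turn each $w$ into a loop $w_i$ with $h_i$ increasing and $h_i(J)\subset I_w$. By \eqref{dist}, $h_i'\asymp|I_w|$ on $J$, with constants independent of $\delta$. Put $\rho_i=\min_Jh_i'$. Then $\sum\rho_i\gg1$ and $h_i'\ll\delta$. So for small $\delta$ the loops are good and $\sum\rho_i^s\ge1$. Take $\beta_i=\rho_i^s/\sum_j\rho_j^s\le\rho_i^s$.

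The measure $\nu$ has no atoms. If $B$ contains two points of $\cC$, let $g=h_{i_1}\cdots h_{i_n}$ be the longest composition with $B\cap\cC\subset g(J)$. Then $B$ contains the $g$-image of a gap between two of the $h_i(J)$. Hence $|B|\gg\rho_{i_1}\cdots\rho_{i_n}$, while $\nu(B)\le\beta_{i_1}\cdots\beta_{i_n}$. This gives \eqref{frost}.

Finally, $\cC$ is compact, and it is Lebesgue null because of the gaps and \eqref{dist}. The orbit of a point of $\cC$ returns to $\cC$ at bounded intervals, so it is not diffuse.
\end{proof}

By \eqref{frost}, every set of full $\nu$-measure has Hausdorff dimension at least $s$.

\section{Maps with the normal numbers of the Gauss map}
Let $\|\cdot\|$ denote the largest absolute value of an entry of a matrix. For irrational $x$ and $Q>0$ put
\[
Z(x,Q)=\begin{pmatrix}Q^{-1}&Qx\\0&Q\end{pmatrix},\qquad
\gamma_m=\begin{pmatrix}\pm q_m&\mp p_m\\q_{m-1}&-p_{m-1}\end{pmatrix}\in\Gamma .
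\]
The first matrix, which we also use for rational $x$, acts as $t\mapsto x+t/Q^2$. The usual formulas for convergents give
\begin{equation}\label{gam}
|\gamma_m(x)|=G^m\{x\},\qquad\gamma_m^{-1}(\infty)=\frac{p_{m-1}}{q_{m-1}},\qquad\|\gamma_mZ(x,q_m)\|\le1 .
\end{equation}

\begin{lem}\label{red}
Let $C,Q\ge1$, and let $A$ be a non-singular integer matrix with $\|AZ(x,Q)\|\le C$. Then there is $m\ge0$ with $Q/(2C)\le q_m\le2CQ$ and $\|A\gamma_m^{-1}\|\le4C^2$.
\end{lem}
\begin{proof}
Each row $(a,b)$ of $A$ satisfies $|a|\le CQ$ and $|ax+b|\le C/Q$. Let $q_k\le Q<q_{k+1}$, and choose a row not proportional to $(q_k,-p_k)$. Then
\[
1\le|ap_k+bq_k|=|q_k(ax+b)-a(q_kx-p_k)|\le\frac{Cq_k}Q+\frac{CQ}{q_{k+1}} .
\]
So $m=k$ or $m=k+1$ satisfies the first claim. The second follows from
\[
A\gamma_m^{-1}=AZ(x,Q)\cdot\mathrm{diag}(Q/q_m,q_m/Q)\cdot\big(\gamma_mZ(x,q_m)\big)^{-1}.\qedhere
\]
\end{proof}

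The \emph{Farey graph} has vertex set $\Q\cup\{\infty\}$, and $p/q$, $p'/q'$ are adjacent if $|pq'-p'q|=1$. Its distance $d_F$ is invariant under $\mathrm{GL}_2(\Z)$.

\begin{lem}\label{farey}
For vertices $r,r'$, a rational M\"obius map $g$, and the convergents of an irrational number, we have
\begin{itemize}
\item[(a)] $\frac12\ell(r)\le d_F(\infty,r)\le\ell(r)+1$;
\item[(b)] $d_F(p_m/q_m,p_{m'}/q_{m'})\ge\frac12(|m-m'|-2)$;
\item[(c)] $d_F(gr,gr')\le H(g)\,d_F(r,r')$.
\end{itemize}
\end{lem}
\begin{proof}
The convergents of $r$ form a path from $\infty$ to $r$. The neighbours of $[b_0;b_1,\dots,b_n]$, $b_n\ge2$, with smaller denominator are $[b_0;\dots,b_{n-1}]$ and $[b_0;\dots,b_n-1]$. So $\ell$ changes by at most $2$ along an edge, and (a) follows.

For $m<m'$, an element of $\mathrm{GL}_2(\Z)$ sends $p_m/q_m$ to $\infty$ and $p_{m'}/q_{m'}$ to $[b_{m+1};\dots,b_{m'}]$, where the $b_j$ are the partial quotients. So (a) implies (b).

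For (c) let $r,r'$ be adjacent. After composing $g$ with an element of $\Gamma$ we may assume $gr=\infty$. Then $gr'$ has denominator at most $H(g)$, and every finite vertex has a neighbour with smaller denominator.
\end{proof}

\begin{thm}\label{suff}
Let $T$ be admissible and satisfy {\rm(H)} and {\rm(P)}. Then $I\setminus I_\infty$ is countable and $\cN(T)=\cN\cap I_\infty$.
\end{thm}
\begin{proof}
If $g(t)=(at+b)/(ct+d)$ has determinant $D$, then
\begin{equation}\label{der}
|g'(t)|=\frac{|D|}{(ct+d)^2},\qquad\frac{|g''(t)|}{|g'(t)|^2}=\frac{2|c||ct+d|}{|D|}.
\end{equation}
Suppose that an irrational $x\in I$ lies in the closure of no $I_a$. Then distinct intervals $I_{a_j}$ converge to $x$. By (F) they contain points at which $|T'|\to\infty$. By (H) and \eqref{der}, the poles of these branches converge to $x$, which contradicts (P). So $I\setminus\bigcup I_a$ is countable, and so is $I\setminus I_\infty$.

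Now fix $x\in I_\infty$; constants may depend on $x$. If the orbit of $x$ meets end points of the $I_a$ infinitely often, it is eventually periodic by (F). Then $x$ is rational or quadratic, and belongs to neither set. Otherwise some point of the orbit lies only in non-degenerate cylinders. Then, by (H), the compositions of the first $n$ branches along the orbit are given by integer matrices $A_n$ of bounded determinant. By \eqref{der} and (U), $x$ is irrational.

Put $Q_n=|A_n'(x)|^{1/2}$. By \eqref{dist} and \eqref{der}, the bottom row $(c,d)$ of $A_n$ satisfies $|cx+d|\asymp1/Q_n$ and $|c|\ll Q_n$. Since $T^nx$ is bounded, the top row satisfies $|ax+b|\ll1/Q_n$. Then $a(cx+d)-c(ax+b)=\det A_n$ gives $|a|\ll Q_n$. Thus Lemma~\ref{red} provides, for large $n$, an index $m(n)$ such that $q_{m(n)}\asymp Q_n$ and $M_n=A_n\gamma_{m(n)}^{-1}$ lies in a finite set. By \eqref{gam} there is a finite set $\mathcal M$ of M\"obius maps with
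\begin{equation}\label{link}
T^nx=g_n\big(G^{m(n)}\{x\}\big),\qquad g_n\in\mathcal M .
\end{equation}
By (U), $m(n)$ takes each value a bounded number of times.

We claim that $|m(n+1)-m(n)|\le L$ for some $L$. Put $r_n=A_n^{-1}(\infty)$. The map $A_n$ sends $r_n$ to $\infty$ and $r_{n+1}$ to the pole of a branch of $T$. So $d_F(r_n,r_{n+1})$ is bounded, by (P) and Lemma~\ref{farey}(a),(c). Also
\[
d_F\big(r_n,\gamma_{m(n)}^{-1}(\infty)\big)=d_F(M_n^{-1}(\infty),\infty)
\]
is bounded. The claim follows from \eqref{gam} and Lemma~\ref{farey}(b).

Let $B$ be compact. Since $m(n)\le Ln+O(1)$, \eqref{link} gives
\[
\#\{n<N:T^nx\in B\}\ll1+\sum_{g\in\mathcal M}\#\{m<LN+O(1):G^m\{x\}\in g^{-1}(B)\}.
\]
The sets $g^{-1}(B)\cap[0,1]$ are compact and of measure $\ll|B|$. So if $(G^m\{x\})$ is diffuse, so is $(T^nx)$.

Conversely, for large $m$ let $n$ be the first index with $m(n+1)>m$. Then $n\le Cm$ for a constant $C$, and $m=m(n)+k$ with $0\le k<L$. Hence
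\[
\#\{m<N:G^m\{x\}\in B\}\ll1+\sum_{k<L}\sum_{g\in\mathcal M}\#\{n<CN:T^nx\in g(\overline{G^{-k}B})\}.
\]
Taking the closure adds only rationals to $G^{-k}B$, and $|G^{-k}B|\le2|B|$ by the invariance of the Gauss measure. So the compact sets $g(\overline{G^{-k}B})\cap\overline I$ have measure $\ll|B|$, and if $(T^nx)$ is diffuse, so is $(G^m\{x\})$. Lemma~\ref{crit}, applied to $T$ and to $G$, completes the proof.
\end{proof}

\begin{rem}{\rm
This proof uses (E) only through the uniqueness of the absolutely continuous invariant probability measure.\hfill$\triangle$}
\end{rem}

\section{Functions which preserve normality}
Let $X=\Gamma\backslash\SL_2(\R)$, with invariant probability measure $m_X$. We use the following case of the theorem of Benoist and Quint \cite[Th\'eor\`eme~1.1]{BQ}:
\begin{quote}
\emph{Let $h_1,\dots,h_k$ generate a Zariski dense subsemigroup of $\SL_2(\R)$, and let $(\beta_i)$ be a positive probability vector. Then $m_X$ is the only non-atomic probability measure on $X$ which is stationary for the walk that moves $z$ to $zh_i$ with probability $\beta_i$.}
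\end{quote}

Let $J$ be a compact interval. Let $h_1,\dots,h_k\in\SL_2(\R)$ map $J$ onto disjoint subintervals of $\Int J$, with $0<h_i'\le\theta<1$ on $J$. Let $\nu$ be a Bernoulli measure on the limit set, satisfying \eqref{frost} with some $s>0$. Each $h_i$ has its attracting fixed point in $J$ and its repelling one outside $J$. Let $\Lambda$ be the group generated by the $h_i$, and put
\[
\cF=\{g\in\SL_2(\R):\text{the $\Lambda$-orbit of $\Gamma g$ in $X$ is finite}\}.
\]

\begin{prop}\label{walk}
Suppose that the repelling fixed points of the $h_i$ are not all equal.
\begin{itemize}
\item[(a)] $\cF$ is countable. If $\Lambda\subset\Gamma$, its elements are rational M\"obius maps.
\item[(b)] Let $f$ be a $C^2$ function on $J$ with $f'>0$. Then for $\nu$-almost every $x$, either $f(x)\in\cN$ or $f(x)=g(x)$ for some $g\in\cF$.
\end{itemize}
\end{prop}
\begin{proof}
We may assume that $h_1$ and $h_2$ have four distinct fixed points. In particular the semigroup is Zariski dense. If $g\in\cF$, there are $j\ge1$ and $E_1,E_2\in\Gamma$ with $gh_i^j=E_ig$ for $i=1,2$. Only scalars commute with both $h_1^j$ and $h_2^j$, so these linear equations determine $g$ up to a scalar. This proves (a). We prove (b) in four steps.

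\smallskip
\emph{Step 1: a perturbed random walk.} Let $\omega_1,\omega_2,\dots$ be the independent indices which define $\nu$. Fix $t_0\in J$ and put
\[
g_n=h_{\omega_1}\cdots h_{\omega_n},\quad t_n=g_n(t_0),\quad\rho_n=g_n'(t_0)\le\theta^n,\quad Q_n=\rho_n^{-1/2}.
\]
Put also $x=\lim t_n$, $\xi=f(x)$ and $y_n=g_n^{-1}(x)$. Then $y_n$ has law $\nu$ and is independent of $\omega_1,\dots,\omega_n$. We discard the null event $\xi\in\Q$.

By the chain rule, $|g_n''|\ll g_n'\asymp\rho_n$ on $J$. Hence $Q_{n+1}\asymp Q_n$ and $Q_{n+j}\gg\theta^{-j/2}Q_n$. Moreover $Z(t_n,Q_n)^{-1}g_n$ stays in a compact set, since at $t_0$ it has value $0$, derivative $1$ and bounded second derivative.

Let $A_n\in\SL_2(\R)$ be the upper triangular matrix with positive diagonal which represents the tangent line of $f$ at $t_n$. Put $P_n=A_ng_n$ and $z_n=\Gamma P_n$. These depend only on $\omega_1,\dots,\omega_n$. By Taylor's formula, the affine map $A_n^{-1}A_{n+1}$ has slope $1+O(\rho_n)$ and moves $t_n$ by $O(\rho_n^2)$. Its conjugate by $Z(t_n,Q_n)$ is therefore $1+O(\rho_n)$, and so is its conjugate $e_n$ by $g_n$. Thus
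\begin{equation}\label{step}
P_{n+1}=P_ne_nh_{\omega_{n+1}},\qquad e_n=1+O(\theta^n).
\end{equation}
Similarly $\xi-f(t_n)=O(\rho_n)$ and $A_n^{-1}(\xi)=x+O(\rho_n^2)$, which give
\begin{equation}\label{track}
Z(\xi,Q_n)^{-1}P_n=O(1),\qquad P_n^{-1}(\xi)-y_n\to0 .
\end{equation}

\emph{Step 2: finite orbits and the cusp.} Let $\overline X=X\cup\{\infty\}$ be the one-point compactification. Let $\mathcal O$ be a finite $\Lambda$-orbit in $X$, or $\mathcal O=\{\infty\}$. We claim that almost surely, unless $\xi\in\cF x$, every limit $\eta$ of the empirical measures of $(z_n)$ has $\eta(\mathcal O)=0$. The argument is in the spirit of the non-divergence estimates of \cite{KM}.

Write $v\cdot g=g^{-1}vg$ for $v\in\mathfrak{sl}_2(\R)$, and $v\cdot g=vg$ for row vectors $v\in\R^2$. In this step we use Euclidean norms. Let $\kappa/2>1$ bound the operator norms of all $h_i^{\pm1}$ in both actions, and let $\epsilon>0$ be small. We define an open neighbourhood $U$ of $\mathcal O$, and a vector $v_n$ whenever $z_n\in U$.

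If $\mathcal O\subset X$, the map $(o,v)\mapsto o\exp v$ is injective on $\mathcal O\times\{\|v\|<\kappa\epsilon\}$. Let $U$ be the image of $\mathcal O\times\{\|v\|<\epsilon\}$, and write $z_n=o_n\exp v_n$.

If $\mathcal O=\{\infty\}$, identify $\Gamma P$ with the lattice $\Z^2P$ and take $\kappa\epsilon<1$. A lattice has, up to sign, at most one primitive vector shorter than $1$. Let $U$ consist of $\infty$ and the lattices with a primitive vector shorter than $\epsilon$, and let $v_n$ be that vector.

In both cases \eqref{step} shows the following for large $n$. If $z_n,z_{n+1}\in U$, then, with a suitable choice of signs,
\begin{equation}\label{vn}
v_{n+1}=v_n\cdot h_{\omega_{n+1}}+O(\theta^n).
\end{equation}
If $n$ is an \emph{entry time}, that is, $z_{n-1}\notin U$ and $z_n\in U$, then $\|v_n\|\ge\epsilon/\kappa$.

Suppose first that $z_n\in U$ for all large $n$. In the cusp case $(a,b)P_n$ is bounded for a fixed non-zero integer vector $(a,b)$. Then $a\xi+b=0$ by \eqref{track}, which we have excluded. In the other case the matrices $\tilde g_n=P_n\exp(-v_n)\in\cF$ satisfy $\tilde g_{n+1}=\tilde g_nh_{\omega_{n+1}}$, so $P_n=gg_n\exp v_n$ with a fixed $g\in\cF$. The points $P_n(\sqrt{-1})$ and $gg_n(\sqrt{-1})$ of the upper half plane stay at bounded hyperbolic distance, and they tend to $\xi$ and $g(x)$. Hence $\xi=g(x)$. So it remains to treat the event that all sojourns in $U$ are finite.

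Attach to $v$ the polynomial $\phi_v(t)=\frac d{du}\exp(uv)(t)|_{u=0}$ if $v\in\mathfrak{sl}_2(\R)$, and $\phi_v(t)=(at+b)^2$ if $v=(a,b)$. In both cases $\deg\phi_v\le2$ and
\[
\phi_v(g(t))=g'(t)\,\phi_{v\cdot g}(t)\qquad(g\in\SL_2(\R)).
\]
Let $n$ be a large entry time. Suppose that $z_n,\dots,z_{n+L}\in U$ with $L\le\sqrt n$, and put $g=g_n^{-1}g_{n+L}$. By \eqref{vn}, $\|v_n\cdot g\|\le\epsilon+O(\kappa^L\theta^n)\ll1$. Since $y_n=g(y_{n+L})$, we get $|\phi_{v_n}(y_n)|\ll\theta^L$. The largest coefficient of $\phi_{v_n}$ is bounded below in absolute value. So this confines $y_n$ to at most two intervals of length $\ll\theta^{L/2}$, which depend only on $L$ and $\omega_1,\dots,\omega_n$. By \eqref{frost}, the conditional probability of this is $\ll\theta^{sL/2}$.

Let $n_1<n_2<\cdots$ be the entry times after a fixed large time. Let $S_j$ be the length of the sojourn beginning at $n_j$, and put $S_j'=\min(S_j,\sqrt{n_j})$. Both are taken to be $0$ if $n_j$ does not exist. Since $n_j\ge j$, the Borel--Cantelli lemma gives $S_j=S_j'$ for all large $j$, almost surely. The variable $S_j'$ is known at time $n_{j+1}$, and given the past up to $n_j$ it exceeds $L$ with probability $\ll\theta^{sL/2}$, for every $L$. The strong law for martingale differences with bounded variances now gives, almost surely,
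\[
\limsup_{N\to\infty}\frac1N\sum_{j\le N}\max(S_j'-L,0)\ll\theta^{sL/2}\qquad\text{for all }L .
\]
By \eqref{step} and the invariance of $\mathcal O$, there is an open neighbourhood $U_L$ of $\mathcal O$ such that, for large $n$, $z_n\in U_L$ implies $z_n,\dots,z_{n+L}\in U$. A late sojourn of length $S$ contains at most $\max(S-L,0)$ visits to $U_L$. Thus $\eta(\mathcal O)\le\eta(U_L)\ll\theta^{sL/2}$ for every $L$, and the claim follows.

\smallskip
\emph{Step 3: equidistribution.} Let $\psi\in C(\overline X)$, and let $u$ be a string of $j$ indices, of probability $\beta_u$. Along each residue class modulo $j$, the variables
\[
\psi(z_n)\big(\mathbf 1\{\omega_{n+1}\cdots\omega_{n+j}=u\}-\beta_u\big)
\]
are bounded martingale differences. So their averages tend to $0$ almost surely. Hence, almost surely, every limit of the empirical measures of the pairs $(z_n,(\omega_{n+1},\omega_{n+2},\dots))$ is the product of a measure $\eta$ on $\overline X$ with the law of $\omega$. By \eqref{step}, $\eta$ is stationary.

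Assume from now on that $\xi\notin\cF x$. There are only countably many finite orbits, so by Step 2, $\eta$ charges neither $\infty$ nor any of them. The atoms of maximal mass of a stationary measure form a finite invariant set, so $\eta$ has no atoms. By the Benoist--Quint theorem, $\eta=m_X$. In view of \eqref{track}, the sequence $(z_n,P_n^{-1}(\xi))$ is equidistributed for $m_X\otimes\nu$.

\smallskip
\emph{Step 4: normality.} Let $q_m$ and $\gamma_m$ belong to $\xi$, and let $n(m)$ be the least $n$ with $Q_n\ge q_m$. Then $Q_{n(m)}\asymp q_m$. Since $q_{m+2}\ge2q_m$, the function $n(m)$ takes each value a bounded number of times.

We also have $n(m)\ll m$. Indeed, for large $m$ at least half of the $z_n$ with $n\le n(m)$ lie in a fixed compact set. For each such $n$, \eqref{track} and Lemma~\ref{red} give an $m'$ with $q_{m'}\asymp Q_n\ll q_m$. So $m'\le m+O(1)$, and each $m'$ arises from boundedly many $n$.

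By \eqref{gam} and \eqref{track}, the matrices $\gamma_mP_{n(m)}$ lie in a compact set $\Omega\subset\SL_2(\R)$. Let $B\subset[0,1]$ be compact. If $G^m\{\xi\}=|\gamma_m(\xi)|\in B$, then $(z_{n(m)},P_{n(m)}^{-1}(\xi))$ belongs to the compact set
\[
E_B=\{(\Gamma M,y)\in X\times\mathbb P^1(\R):M\in\Omega,\ |M(y)|\in B\}.
\]
The map $M\mapsto M(y)$ is a submersion. So the Haar measure of $\{M\in\Omega:|M(y)|\in B\}$ is $\ll|B|$, uniformly in $y$, and $(m_X\otimes\nu)(E_B)\ll|B|$. By Step 3, $(G^m\{\xi\})$ visits $B$ with upper frequency $\ll|B|$. By Lemma~\ref{crit}, $\xi\in\cN$.
\end{proof}

\begin{thm}\label{pres}
Let $f$ be a $C^3$ function on an open interval, which is neither constant nor a rational M\"obius map. Then the set of normal $x$ for which $f(x)$ has bounded partial quotients has Hausdorff dimension $1$. Consequently, a non-constant $C^3$ function maps normal numbers to normal numbers if and only if it is a rational M\"obius map.
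\end{thm}
\begin{proof}
We first find a compact interval $K$ on which $f'\ne0$ and on which $f$ agrees with each rational M\"obius map at only finitely many points. Let $Sf$ be the Schwarzian derivative, defined where $f'\ne0$.

If $Sf$ is not identically zero, choose $K$ on which $f'$ and $Sf$ do not vanish. At an accumulation point of solutions of $f=g$, with $g$ M\"obius, the derivatives up to order three would agree by Rolle's theorem. This is impossible, since $Sg=0$.

If $Sf=0$, then $f$ is M\"obius on a component of $\{f'\ne0\}$. The derivative of a M\"obius map cannot tend to $0$ at a finite point, so this component is the whole interval. Then $f$ is a M\"obius map which is not rational, and any $K$ will do.

After shrinking $K$ and replacing $f$ by $\pm f+j$ with $j\in\Z$, we may assume $f'>0$ on $K$ and $f(K)\subset(0,1)$. Apply Lemma~\ref{cantor} to the admissible map $G$, with a base interval $J\subset f(K)$ and any $s<1$. The $h_i$ lie in $\Gamma$, and the points of $\cC$ have bounded partial quotients. The repelling fixed points of the $h_i$ are the algebraic conjugates of the attracting ones, so they are distinct.

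Now apply Proposition~\ref{walk} to $f^{-1}$. Its second alternative holds for only countably many points, so $f^{-1}(y)\in\cN$ for $\nu$-almost every $y$. The set in the theorem therefore has dimension at least $s$. The remaining implication, that rational M\"obius maps preserve normality, is \cite[Theorem~1.1]{V2}.
\end{proof}

\section{The classification}
\begin{thm}\label{main}
For an admissible map $T$ the following are equivalent.
\begin{itemize}
\item[($i$)] The symmetric difference $\Delta$ of $\cN(T)$ and $\cN\cap I$ is countable.
\item[($ii$)] $I\setminus I_\infty$ is countable and $\cN(T)=\cN\cap I_\infty$.
\item[($iii$)] $T$ satisfies {\rm(H)} and {\rm(P)}.
\end{itemize}
If {\rm(H)} fails, then $\Delta$ has Hausdorff dimension $1$.
\end{thm}

The proof is done in three lemmas. We fix a base interval $J$. When the branches are M\"obius, we regard each $h_w$ as a M\"obius map of $\mathbb P^1(\R)$.

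We need one more known result, \cite[Theorem~1.2]{SW}: \emph{consider finitely many contracting similarities of $\R$, without a common fixed point, which satisfy the open set condition. Then almost every point of their limit set, with respect to the Hausdorff measure in its dimension, is normal.} Recall that this measure is positive on the limit set.

\begin{lem}\label{power}
Suppose that the branches of $T$ are rational M\"obius maps, and that for some loop $w_0$ no positive power of $h_{w_0}$ lies in $\Gamma$. Then $(\cN\cap I)\setminus\cN(T)$ has Hausdorff dimension $1$.
\end{lem}
\begin{proof}
We may assume that $w_0$ is good. Take $s<1$ and apply Lemma~\ref{cantor}. It suffices to show that $\cC\cap\cN$ has dimension at least $s$.

If the repelling fixed points of the $h_i$ are not all equal, apply Proposition~\ref{walk} with $f(x)=x$. No power of $h_1$ lies in $\Gamma$, so no element of $\cF$ acts as the identity. The second alternative therefore holds for only countably many $x$, and $\nu$-almost every $x$ is normal.

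Otherwise the common repelling fixed point lies in $\Q\cup\{\infty\}$. For if it were a quadratic irrational, all the attracting fixed points would equal its conjugate. Send it to $\infty$ by some $\gamma\in\Gamma$. The maps $\gamma h_i\gamma^{-1}$ are contracting similarities which send $\gamma(J)$ to disjoint subintervals. Their limit set $\gamma(\cC)$ has dimension at least $s$. The theorem of Simmons and Weiss and the $\Gamma$-invariance of $\cN$ finish the proof.
\end{proof}

\begin{lem}\label{height}
Suppose that the branches of $T$ are rational M\"obius maps, and that for every loop $w$ some positive power of $h_w$ lies in $\Gamma$. Then {\rm(H)} holds.
\end{lem}
\begin{proof}
By Lemma~\ref{cantor} and the hypothesis, there are two good loops with disjoint images which are represented by $E_1,E_2\in\Gamma$. These matrices are hyperbolic and have no common fixed point, since their attracting fixed points are distinct points of $J$ whose conjugates lie outside $J$. Diagonalizing $E_1$, one sees that $1,E_1,E_2,E_1E_2$ are linearly independent. So their $\Z$-span contains $DM_2(\Z)$ for some integer $D\ge1$.

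Let $A$ be an integer matrix with coprime entries which represents a loop, and let $E$ be one of these four matrices. Then $AE$ also represents a loop, so one of its powers is a scalar multiple of an element of $\Gamma$. The ratio $t$ of its eigenvalues is therefore an algebraic unit, and the rational number
\[
\frac{\operatorname{tr}(AE)^2}{\det A}=t+2+t^{-1}
\]
is an integer. Thus $\det A$ divides $e^2$, where $e$ is the greatest common divisor of the four traces. But $e$ divides $\operatorname{tr}(AE)$ for every $E\in DM_2(\Z)$, so $e$ divides $D$. Hence all loops have height at most $D^2$.

By Lemma~\ref{cover}(c), there is a finite set of words $u$ such that the intervals $K_u=T_u(\Int J\cap I_u)$ are non-degenerate and cover $I$ up to a finite set. Let $I_w$ be non-degenerate. Choose $u$ and then $u'$ in this set so that $K'=K_{u'}\cap T_w(K_u\cap I_w)$ is non-degenerate, and choose a non-empty word $v$ with $K'\xrightarrow{v}J$. Then $uwv$ and $u'v$ are loops, and
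\[
h_w=h_u^{-1}\,h_{uwv}\,h_{u'v}^{-1}\,h_{u'} .
\]
So $H(h_w)$ is bounded.
\end{proof}

\begin{lem}\label{poles}
If {\rm(H)} holds and {\rm(P)} fails, then $\Delta$ is uncountable.
\end{lem}
\begin{proof}
The pole of $T|_{I_a}$ is $h_a(\infty)$. By Lemma~\ref{farey}(a) there are distinct letters $a_j$ with $d_F(\infty,h_{a_j}(\infty))\to\infty$. We pass to a subsequence so that all $I_{a_j}$ lie in one of the intervals $K_u$ above and have the same image. Then there is a word $v$ such that all $ua_jv$ are loops.

Next choose $y\in\cN(T)\cap\Int J$ with the property in Lemma~\ref{cover}(b). There are prefixes $w_j$ of its itinerary, with $|w_j|\to\infty$, and a word $v'$ such that all $w_jv'$ are loops.

We can arrange that both families of loops lie in $\Gamma$. By (H) and the Hermite normal form, the loops lie in finitely many cosets $\Gamma g$. Along a subsequence, all $h_{ua_jv}$ lie in $\Gamma g$ with $g=h_{ua_1v}$. The powers of $g$ also lie in finitely many cosets, so $g^k\in\Gamma$ for some $k\ge1$. Replace $v$ by $v(ua_1v)^{k-1}$, and treat $v'$ in the same way.

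Write $J=\gamma([0,\infty])$ with $\gamma\in\Gamma$. If a loop $h$ lies in $\Gamma$, then $\gamma^{-1}h\gamma$ has positive entries up to sign. It is therefore uniquely a product of
\[
\mathsf R=\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{and}\quad\mathsf L=\begin{pmatrix}1&0\\1&1\end{pmatrix},
\]
in which both occur. Let $W(h)$ be the string of the lengths of the runs in this product. If the itinerary of $x$ is a concatenation of such loops, the partial quotients of $\gamma^{-1}(x)$ are the run lengths of the infinite product. So they are obtained by concatenating the strings $W(h)$, except that the two entries at a junction may be replaced by their sum. Recall that $x$ is normal if and only if $\gamma^{-1}(x)$ is.

Put $W_j=W(h_{ua_jv})$. Each power of $\mathsf R$ or $\mathsf L$ moves $\infty$ a Farey distance at most $2$. Hence $\gamma^{-1}h_{ua_jv}\gamma$ moves it at most $2|W_j|$. The map $h_{a_j}$ is obtained from this one by composing on both sides with fixed rational maps. So Lemma~\ref{farey}(c) gives $d_F(\infty,h_{a_j}(\infty))\ll|W_j|+1$, and therefore $|W_j|\to\infty$. We distinguish two cases.

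\smallskip
Case (a): the frequency of every block in $W_j$ tends to its Gauss measure.
Choose $j_i\to\infty$ with $|W_{j_i}|=o(i)$, and let $x$ have the itinerary
\[
ua_{j_1}v\ ua_{j_2}v\ ua_{j_3}v\cdots .
\]
In a long initial segment of the partial quotients, the junctions and the last incomplete string have negligible proportion. So $x\in\cN$. On the other hand, every finite set of letters has upper frequency at most $1-1/(|u|+|v|+1)$ in the itinerary. So $x\notin\cN(T)$.

\smallskip
Case (b): there are a block and an $\epsilon>0$ such that, for infinitely many $j$, the frequency of the block in $W_j$ differs from its Gauss measure by at least $\epsilon$.
Let $x$ have the itinerary
\[
w_1v'\ ua_{j_1}v\ w_2v'\ ua_{j_2}v\cdots ,
\]
where the $j_i$ are chosen among these $j$ so that $W_{j_i}$ is at least $i$ times as long as all the preceding strings together. Then $x\notin\cN$. The first $N$ letters of the itinerary consist of $o(N)$ prefixes of the itinerary of $y$, and $o(N)$ other letters. A given word $w$ occurs $\mu(I_w)n+o(n)$ times in a prefix of length $n$. So $x\in\cN(T)$.

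\smallskip
In each case there are uncountably many choices of $(j_i)$, and they give different points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{suff}, ($iii$) implies ($ii$), and ($ii$) clearly implies ($i$).

Suppose that (H) fails. If all branches are rational M\"obius maps, then $\Delta$ has dimension $1$ by Lemmas~\ref{power} and~\ref{height}. If the branch on $I_a$ is not, Theorem~\ref{pres} gives a set of dimension $1$ of points $x\in I_a\cap\cN$ with $Tx\notin\cN$. Since $x\in\cN(T)$ if and only if $Tx\in\cN(T)$, one of $x$ and $Tx$ lies in $\Delta$. The branch is locally bi-Lipschitz, so again $\Delta$ has dimension $1$.

Together with Lemma~\ref{poles}, this shows that ($i$) implies ($iii$).
\end{proof}

\begin{rem}{\rm
Theorem~\ref{main} decides when the two sets are equal. When they are not, we do not determine in general which of the two inclusions fails.\hfill$\triangle$}
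\end{rem}

\section{Some applications}
\subsection{Continued fraction maps}
Every admissible map whose branches have the form $\pm1/x+k$, $k\in\Z$, satisfies (H) and (P). For $G_\alpha$ with $0<\alpha\le1$, conditions (A), (F) and (U) are immediate, and (E) is known; see \cite{LM,KSS}. Here $I_\infty$ contains all irrationals of $I$. Thus Theorem~\ref{suff} contains \cite[Theorem~4]{DKNN}.

Next consider the $N$-continued fraction maps $T_N(x)=N/x-\lfloor N/x\rfloor$ on $(0,1)$, and the Rosen maps
\[
R_q(x)=\frac1{|x|}-\lambda\Big\lfloor\frac1{\lambda|x|}+\frac12\Big\rfloor\quad\text{on }[-\tfrac\lambda2,\tfrac\lambda2),\qquad\lambda=2\cos\frac\pi q,\quad q\ge3 .
\]
Both are admissible; for (E) see \cite{DKW} and \cite{BKS}.

\begin{thm}
{\rm(a)} For every integer $N\ge2$, the set of normal numbers in $(0,1)$ which do not belong to $\cN(T_N)$ has Hausdorff dimension $1$.

{\rm(b)} There is a $C^3$ diffeomorphism of $[-\frac\lambda2,\frac\lambda2]$ onto an interval, which takes $\cN(R_q)$ onto the set of normal numbers in that interval, if and only if $q\in\{3,4,6\}$. In these cases $x\mapsto x/\lambda$ is such a map.
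\end{thm}
\begin{proof}
(a) The branch $N/x-(N+1)$ has a matrix of determinant $-N$ and trace $-(N+1)$. The trace of its $n$-th power is congruent to $(-1)^n$ modulo $N$, so this power has height $N^n$. Now use Lemmas~\ref{power} and~\ref{height}.

(b) For $q=3,4,6$ we have $N:=\lambda^2=1,2,3$. In the coordinate $y=x/\lambda$ the branches are $\pm1/(Ny)-k$ with $k\in\Z$. The product of two matrices $\left(\begin{smallmatrix}-kN&\pm1\\N&0\end{smallmatrix}\right)$ is $N$ times an element of $\mathrm{GL}_2(\Z)$. So all heights are at most $N$, all poles are $0$, and Theorem~\ref{suff} applies.

Conversely, suppose that such a diffeomorphism exists. The conjugate of $R_q$ by it is admissible, so it satisfies (H) by Theorem~\ref{main}. Then $t+2+t^{-1}\in\Q$ whenever $t$ is the derivative at a fixed point, and $t$ is invariant under conjugation. For the fixed point of the branch $1/x-k\lambda$, with $k$ large, this number is $-k^2\lambda^2$. Hence $\cos(2\pi/q)\in\Q$, and $q\in\{3,4,6\}$.
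\end{proof}

\subsection{The smoothness assumption}
For integer bases, $C^2$ functions are rigid and $C^{1,1}$ functions are not \cite{M}. For continued fractions even $C^2$ does not suffice. As in \cite{M}, the example is built from rational pieces.

\begin{thm}
There is a $C^2$ diffeomorphism $\varphi$ of $[0,1]$, which is not M\"obius, such that $\varphi(x)\in\cN$ if and only if $x\in\cN$. There is also a map $T$ with $C^2$ branches, not all M\"obius, which satisfies {\rm(A), (F), (U), (E)} and $\cN(T)=\cN\cap(0,1)$.
\end{thm}
\begin{proof}
Say that an increasing $C^\infty$ diffeomorphism $\varphi$ of $[0,1]$ is \emph{rational near} a compact set $Y$ if it is a rational M\"obius map on a neighbourhood of each point of $Y$. Suppose this holds with $0,1\in Y$, and let $F$ be compact and nowhere dense. We claim that arbitrarily $C^2$-close to $\varphi$ there is such a diffeomorphism which equals $\varphi$ on $Y$ and is rational near $Y\cup F$.

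Put $u=(\varphi')^{-1/2}$, so that $\varphi$ is M\"obius exactly where $u$ is affine. Cut $[0,1]$ at points outside $F$ into cells of length $\asymp l$, with $l$ small. In the middle third of each cell choose a further point outside $F$. Let $\tilde u$ be the positive continuous function which is affine between consecutive chosen points, equals $u$ at the ends of the cells, and gives $\tilde u^{-2}$ the same integral as $u^{-2}$ over each cell. Linear interpolation has error $O(l^2)$, so $\tilde u-u=O(l^2)$ and $\tilde u'-u'=O(l)$. The function $\int_0^x\tilde u^{-2}$ is $C^1$ and piecewise M\"obius, and it equals $\varphi$ near $Y$. Together with its first two derivatives it is within $O(l)$ of $\varphi$.

A point $r$ at which two different pieces $g_-,g_+$ meet lies outside $Y\cup F$. On $[r-\delta,r+\delta]$ replace the function by
\[
g_-(x)+\chi\big((x-r)/\delta\big)\big(g_+(x)-g_-(x)\big),
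\]
where $\chi$ is a fixed smooth step function, equal to $0$ near $-1$ and to $1$ near $1$. At $r$, the function $g_+-g_-$ and its derivative vanish, and its second derivative is $O(l)$. So for small $\delta$ the change is $O(l)$ up to the second derivative. Fix $\delta$ so that these intervals are disjoint and miss $Y\cup F$. Finally, replace each non-rational piece in these formulas by a very close rational one. This proves the claim.

Let $F_k$ be the closure of the set of irrationals in $[0,1]$ for which, for all $n\ge k$, at most half of the first $n$ partial quotients equal $1$. The $F_k$ are nowhere dense. They cover $\cN\cap[0,1]$, since $\log_2\frac43<\frac12$.

Start with a diffeomorphism which is the identity near $[0,\frac12]\cup\{1\}$ and a non-zero rational translation near $\frac34$, and with $Y=[0,\frac12]\cup\{\frac34,1\}$. For $k=1,2,\dots$ apply the claim with $F=F_k$, first to the current diffeomorphism and then to its inverse. After the first application add $F_k$ to $Y$, and after the second add the preimage of $F_k$. With small summable errors, the limit is a $C^2$ diffeomorphism $\varphi$ which is not M\"obius. If $x$ or $\varphi(x)$ is normal, then $\varphi(x)=g(x)$ for a rational M\"obius map $g$, so both are normal by \cite{V2}.

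The map $T=\varphi\circ G\circ\varphi^{-1}$ satisfies (A), (F), (U) and (E), and $\cN(T)=\varphi(\cN\cap(0,1))=\cN\cap(0,1)$. On $(\frac13,\frac12)$ it equals $\varphi\circ G$, which is not M\"obius.
\end{proof}

\end{document}
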